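\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}

\title{Projected $\Hom$-complexes, dissections and braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We characterize all pairs of graphs $G,H$ for which the canonical projection
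  of $\Hom(G,H)$ is a polytopal complex, and prove a universality theorem which
  shows that obstructions of every length occur. Pfeifle treated the case
  $G=K_g$ and stated the condition $\omega(H)=g$. For $g\ge2$ the correct
  condition for a non-empty complex is $g\le\omega(H)\le g+1$, while
  $\omega(H)=g$ governs every unequally weighted slice of the Cayley trick. We
  then study the projected complex of dissections of a convex polygon into $m$
  convex $k$-gons. For $k\ge4$ its fundamental group is the braid group on
  $m-1$ strands, and it is a classifying space for this group if and only if
  $m\le k$.
\end{abstract}

\maketitle

\section{Introduction}

The homomorphisms from a graph $G$ to a graph $H$ are the vertices of a
polytopal complex $\Hom(G,H)$ whose cells are products of
simplices~\cite{BK}. Pfeifle~\cite{Pf} realized this complex as a slice in the
sense of the polyhedral Cayley trick~\cite{HRS}, and obtained from this a
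canonical projection~$\pi$. Of a homomorphism, $\pi$ only remembers how often
each vertex of $H$ is hit, and it turns each cell into a Minkowski sum of
simplices. These sums may overlap, so the basic question is when they form a
polytopal complex.

This question is addressed in \cite[Theorem~3.6]{Pf} for complete graphs
$G=K_g$. That theorem states that $\pi\Hom(K_g,H)$ is a non-empty polytopal
complex exactly when the clique number $\omega(H)$ equals~$g$. We know of no
later work on the question, although the quotients $\Hom(K_g,H)/S_g$ for
$K_{g+1}$-free $H$ reappear in \cite[Section~13]{BN}.

Our first result answers it for \emph{all} $G$ and $H$
(Theorem~\ref{thm:main}). Each cubical cell of $\Hom(G,H)$ leaves a
\emph{trace}, a multigraph on the vertices of~$H$, and $\pi\Hom(G,H)$ is a
polytopal complex if and only if these traces are determined by their degree
vectors. Every failure can be reduced to a single two-colored cycle. This is an
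unlabeled counterpart of Postnikov's criterion for simplices in a root
polytope \cite[Section~12]{Po}. The new difficulty is that $\pi$ forgets which
summand belongs to which vertex of~$G$. One cannot hope for a much simpler
answer: every family of Minkowski sums of coordinate simplices that is closed
under shrinking summands is a translate of some $\pi\Hom(G,H)$
(Theorem~\ref{thm:universal}), and the property is coNP-complete for each fixed
non-bipartite~$H$ (Corollary~\ref{cor:main}).

Next, we return to $G=K_g$, where the condition $\omega(H)=g$ turns out to be
sufficient but not necessary. For $g\ge2$, the exact range is
$g\le\omega(H)\le g+1$. We settle all weighted slices of the Cayley trick at
once, and find that $\omega(H)=g$ is the right condition precisely when the
weights are not all equal (Theorem~\ref{thm:kg}).

Finally, we consider the main application in~\cite{Pf}, the complex $\DD(k,m)$
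of dissections of a polygon into $m$ convex $k$-gons, whose homotopy type was
left open there. We construct a map from $\DD(k,m)$ to the space of $m-1$
unlabeled points in the plane. It is always $(k-2)$-connected, and it is a
homotopy equivalence if and only if $m\le k$ (Theorem~\ref{thm:braid}). For
$m>k\ge4$ this gives the fundamental group and locates the first non-zero
higher homotopy group, but we do not determine the whole homotopy type. The
closest earlier result, due to Barcelo, Severs and White~\cite{BSW}, amounts to
a computation of $H_1(\DD(3,m))$. Our theorem was suggested by the models of
planar configuration spaces built from cacti~\cite{MS,Ka} and from non-crossing
chords~\cite{Th}, but its proof does not use them.

\section{Projections of $\Hom$-complexes}

\subsection{Cells and their traces}

Graphs are finite and simple, while multigraphs may have loops and parallel
edges. Let $U$ and $W$ be finite sets, and put
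$\Delta_S=\conv\{e_w:w\in S\}\subset\RR^W$ for $S\subset W$. A \emph{cell} of
$(\Delta_W)^U$ is a product $\prod_u\Delta_{\sigma_u}$, which we identify with
the list $\sigma=(\sigma_u)_{u\in U}$ of non-empty subsets of~$W$. Its points
are the $U\times W$ matrices $x$ with rows $x_u\in\Delta_{\sigma_u}$, and its
vertices are the maps $f:U\to W$ with $f(u)\in\sigma_u$.

For $U=V(G)$ and $W=V(H)$, the subcomplex $\Hom(G,H)$ consists of the cells in
which all of $\sigma_u$ is adjacent to all of $\sigma_v$ whenever $uv$ is an
edge of~$G$. We write $g=|V(G)|$. Up to the factor $1/g$, the projection
of~\cite{Pf} is
\[
  \pi(x)=\sum_{u\in U}x_u,\qquad\text{so that}\qquad
  \pi(\sigma)=\sum_{u\in U}\Delta_{\sigma_u}.
\]
For any subcomplex $X$ of $(\Delta_W)^U$, let
$\pi X=\{\pi(\sigma):\sigma\in X\}$. The empty family counts as a polytopal
complex.

\begin{observation}\label{obs:basic}\
  \begin{compactenum}[\upshape(a)]
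  \item $\pi X$ is a polytopal complex if and only if $\pi(\sigma)=\pi(\tau)$
    for all $\sigma,\tau\in X$ such that $\pi(\relint\sigma)$ meets
    $\pi(\relint\tau)$.
  \item $\pi(\sigma)=\pi(\tau)$ if and only if the lists $\sigma$ and $\tau$
    agree up to order.
  \end{compactenum}
\end{observation}

\begin{proof}
  (a) Each face of $\pi(\sigma)$ is the image of a face of~$\sigma$, and
  $\relint\pi(\sigma)=\pi(\relint\sigma)$. A family of polytopes that is closed
  under taking faces is a complex exactly when its members have disjoint
  relative interiors.

  (b) The minimum of $\sum_{w\in S}z_w$ over $z\in\pi(\sigma)$ is the number of
  $u$ with $\sigma_u\subset S$. By M\"obius inversion, these numbers determine
  how often each set occurs in the list.
\end{proof}

\begin{definition}
  A cell $\sigma$ is \emph{cubical} if $|\sigma_u|\le2$ for all~$u$. Its
  \emph{trace} is the multigraph on $W$ with one edge $\sigma_u$ for each~$u$,
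  where singletons are loops and the labels $u$ are forgotten. Its
  \emph{degree vector} $\deg\sigma\in\ZZ^W$ lists the degrees in the trace,
  counting loops twice.

  A \emph{clash} is a pair of cubical cells $\sigma,\tau$ with equal degree
  vectors and different traces, whose non-loop edges together form a single
  cycle of length at least~$2$. We color the edges of $\sigma$ red and those of
  $\tau$ blue.
\end{definition}

Note that $\deg\sigma$ is twice the image of the barycenter of~$\sigma$.

\subsection{When is $\pi\Hom(G,H)$ a polytopal complex?}

\begin{theorem}\label{thm:main}
  Let $X=\Hom(G,H)$ for arbitrary graphs $G$ and $H$, or more generally let $X$
  be any subcomplex of $(\Delta_W)^U$. The following are equivalent.
  \begin{compactenum}[\upshape(i)]
  \item $\pi X$ is a polytopal complex.
  \item Any two points of $X$ with the same image differ by a permutation of
    rows.
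  \item Any two cubical cells of $X$ with the same degree vector have the same
    trace.
  \item $X$ contains no clash.
  \end{compactenum}
\end{theorem}

\begin{proof}
  Observation~\ref{obs:basic} gives (ii)$\Rightarrow$(i), and applied to
  barycenters it gives (i)$\Rightarrow$(iii). The implication
  (iii)$\Rightarrow$(iv) is trivial.

  \smallskip
  (iv)$\Rightarrow$(iii). Let $\sigma,\tau$ be cubical cells with equal degree
  vectors and different traces. Their multisets of non-loop edges differ,
  because these and the degree vector determine the loops. The red and blue
  non-loop edges together have even degree at every vertex, so they decompose
  into cycles. At least one cycle does not consist of a red and a blue copy of
  the same edge. Keep this cycle and orient all the others. On the oriented
  cycles, replace each red edge by a loop at its head and each blue edge by a
  loop at its tail. Each replacement adds $e_{\mathrm{head}}-e_{\mathrm{tail}}$
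  to $\deg\sigma-\deg\tau$, and these vectors cancel around each cycle. The
  resulting faces of $\sigma$ and $\tau$ form a clash.

  \smallskip
  (iii)$\Rightarrow$(ii). For $\sigma\in X$, let $\Gamma_\sigma$ be the
  bipartite graph on $U\sqcup W$ that joins $u$ to the elements of~$\sigma_u$.
  We claim that it is a forest. If $w_0,u_1,w_1,\dots,u_t,w_t=w_0$ were a cycle,
  we could shrink $\sigma_{u_i}$ either to $\{w_{i-1},w_i\}$ for all~$i$ or to
  $\{w_i\}$ for all~$i$, and shrink the other sets to the same singletons in
  both cases. These two faces would violate~(iii).

  Now let $x\in\relint\sigma$ and $y\in\relint\tau$ satisfy $\pi(x)=\pi(y)$,
  and consider
  \[
    Q=\{(x',y')\in\sigma\times\tau:\ \pi(x')=\pi(y')\}.
  \]
  This is the polytope of non-negative flows in which each element of $U$ emits
  one unit, the flow passes along $\Gamma_\sigma$ to $W$ and along
  $\Gamma_\tau$ to a second copy of~$U$, and each element of that copy absorbs
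  one unit. The incidence matrix of a directed graph is totally unimodular
  \cite[Chapter~19]{Sch}, so $Q$ has integral vertices. Hence $(x,y)$ is a
  convex combination of pairs $(f,f')$, where $f$ is a vertex of~$\sigma$,
  $f'$~is a vertex of~$\tau$, and $\pi(f)=\pi(f')$.

  Take distinct $w,w'\in\sigma_u$. As $x_{uw}$ and $x_{uw'}$ are positive, there
  are two such pairs $(f,f')$ and $(h,h')$ with $f(u)=w$ and $h(u)=w'$. The
  cubical faces
  \[
    \big(\{f(v),h(v)\}\big)_{v\in U}\subset\sigma
    \qquad\text{and}\qquad
    \big(\{f'(v),h'(v)\}\big)_{v\in U}\subset\tau
  \]
  both have degree vector $\pi(f)+\pi(h)$. By (iii) they have the same trace,
  so $\{w,w'\}\subset\tau_v$ for some~$v$. By symmetry, $\sigma$ and $\tau$
  define the same graph on $W$ if we join two elements whenever they lie in a
  common set of the list.

  Since $\Gamma_\sigma$ has no $4$-cycle, each edge of this graph lies in
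  exactly one~$\sigma_u$. Since $\Gamma_\sigma$ has no $6$-cycle, so does each
  triangle, and hence each clique with at least two vertices. Thus the sets
  $\sigma_u$ with $|\sigma_u|\ge2$ are the maximal such cliques, each listed
  once. The same holds for~$\tau$. After permuting the rows of $y$, we may
  therefore assume that $\sigma_u=\tau_u$ for $u$ in some set $U_1$, and that
  $\sigma_u$ and $\tau_u$ are singletons for $u\notin U_1$.

  Let $z$ be the submatrix of $x-y$ with rows in~$U_1$. Its entries lie in the
  open interval $(-1,1)$, its row sums vanish, and its column sums are
  integers. If $z\ne0$, its support is a non-empty subforest of~$\Gamma_\sigma$.
  At a leaf of this subforest, a row or column sum consists of a single
  non-integer, which is impossible. Hence $z=0$. The remaining rows of $x$ and
  $y$ are unit vectors with the same sum, so they agree up to order.
\end{proof}

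A clash involves at most $2g$ vertices of~$H$. For each $G$, the theorem
therefore describes the admissible graphs $H$ by finitely many forbidden
subgraphs, each with at most $2g$ vertices. Often a single one suffices. Let
$K_{r+1}^-$ denote $K_{r+1}$ minus an edge.

\begin{corollary}\label{cor:main}\
  \begin{compactenum}[\upshape(a)]
  \item Let $G$ be a non-complete graph of chromatic number~$r$. If
    $\pi\Hom(G,H)$ is a polytopal complex, then $H$ has no subgraph $K_{r+1}^-$.
    The converse holds if every vertex of $G$ lies in an $r$-clique.
  \item For each fixed non-bipartite $H$, it is coNP-complete to decide whether
    a graph $G$ makes $\pi\Hom(G,H)$ a polytopal complex.
  \end{compactenum}
\end{corollary}

\begin{proof}
  (a) Let $ab$ be the missing edge of a subgraph $K_{r+1}^-$. An $r$-coloring
  of $G$ has a class with two vertices $u,v$. Send this class to $a$, and the
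  other classes to the $r-1$ common neighbors of $a$ and~$b$. Changing the
  entries at $u,v$ to $\{a,b\},\{a,b\}$, respectively to $\{a\},\{b\}$, gives a
  clash. Conversely, if $|\sigma_u|\ge2$ and $u$ lies in an $r$-clique, then
  $H$ contains $K_{r+1}^-$. So if there is no such subgraph, all cells are
  points.

  (b) A clash certifies a negative answer. Deciding whether there is a
  homomorphism $G\to H$ is NP-complete for each non-bipartite $H$, by Hell and
  Ne\v{s}et\v{r}il~\cite{HN}. Add two isolated vertices $u,v$ to~$G$. The
  resulting $\Hom$-complex is empty if there is no homomorphism, and otherwise
  contains a clash as in~(a).
\end{proof}

\subsection{Universality}

By \cite[Theorem~2.11]{Pf}, each Minkowski sum of coordinate simplices is a
cell of some $\pi\Hom(G,H)$. We now prescribe all cells simultaneously, using
the standard device of a gadget whose only endomorphisms are automorphisms. For
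universality of $\Hom$-complexes up to homotopy, see~\cite{Do}.

\begin{theorem}\label{thm:universal}
  For every non-empty subcomplex $X$ of $(\Delta_W)^U$ there are graphs $G$ and
  $H$, with $W\subset V(H)$, such that $\pi\Hom(G,H)$ is a translate of $\pi X$
  by a non-negative integer vector.
\end{theorem}

\begin{proof}
  Appending a constant entry to all cells only translates $\pi X$, so we may
  assume that $U=\{u_1,\dots,u_n\}$ with $n\ge2$. Let $\sigma^1,\dots,\sigma^q$
  be the maximal cells of~$X$, and put
  \[
    d_i=5(n+i),\qquad a_j=30nj,\qquad \nu=30n(q+1)+1 .
  \]
  Let $R$ be the graph on $\ZZ/\nu$ that joins vertices at cyclic distance $1$
  or~$2$. It has no $3$-coloring, since this would have period~$3$. After
  deleting $0$, however, we can color $1,\dots,\nu-1$ by their residues
  modulo~$3$. By symmetry, every endomorphism of $R$ is therefore surjective,
  and so an automorphism. Automorphisms preserve cyclic distance, because the
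  edges of length $1$ are those that lie in two triangles.

  Form $G$ from $R$ by adding the vertices $u_i$ and joining $u_i$ to $0$
  and~$d_i$. Form $H$ from $R$ by adding the vertices in $W$, and joining $w$ to
  $a_j$ and $a_j+d_i$ whenever $w\in\sigma^j_{u_i}$. The set $A$ of all $a_j$ and
  $a_j+d_i$ is independent in~$R$. Its only pairs at cyclic distance $d_i$ are
  the pairs $\{a_j,a_j+d_i\}$: indeed $5n<d_i\le10n$, whereas
  $|d_i-d_{i'}|<5n$, and elements with different $j$ are at least $20n$ apart.

  Each vertex of $R$ lies in a triangle, and no vertex of $W$ does. So every
  homomorphism $G\to H$ restricts to an automorphism $\rho$ of~$R$. Two
  automorphisms cannot differ in exactly one vertex, so $\rho$ is constant on
  each cell. The vertices $\rho(0)$ and $\rho(d_i)$ have no common neighbor
  in~$R$. Hence $u_i$ is sent to $W$, and
  $\{\rho(0),\rho(d_i)\}=\{a_j,a_j+d_i\}$ for some~$j$. Comparing $i=1$ and
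  $i=2$ shows that $\rho(0)=a_j$, so $\rho$ is the rotation by~$a_j$. The common
  neighbors of $a_j$ and $a_j+d_i$ are exactly the elements
  of~$\sigma^j_{u_i}$. Thus $\Hom(G,H)$ is the disjoint union of copies of
  $\sigma^1,\dots,\sigma^q$ and their faces, and
  $\pi\Hom(G,H)=\pi X+\sum_{v\in V(R)}e_v$.
\end{proof}

\begin{corollary}
  Color the edges of a cycle of length at least $3$ red and blue, using both
  colors. There are graphs $G,H$ such that $\Hom(G,H)$ contains clashes, and all
  of them have this colored cycle, up to exchanging the colors. In particular,
  for each $d\ge2$ there is a $\Hom$-complex whose $(d-1)$-skeleton projects to
  a polytopal complex while its $d$-skeleton does not.
\end{corollary}

\begin{proof}
  Orient the cycle, and let $W$ be its vertex set and $U$ its edge set. For red
  $u$, let $\sigma_u$ be the edge $u$ and $\tau_u$ its tail. For blue $u$, let
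  $\sigma_u$ be its head and $\tau_u$ the edge~$u$. Then $\sigma,\tau$ is a
  clash. Every clash among the faces of $\sigma$ and $\tau$ has to use the whole
  cycle, and so is this one. Apply Theorem~\ref{thm:universal} to the complex
  of these faces. By Observation~\ref{obs:basic}(b), the translation only adds
  a fixed multiset of loops to all traces. For the last claim, take an
  alternating cycle of length $2d$ and apply Theorem~\ref{thm:main} to the two
  skeleta.
\end{proof}

\section{The case $G=K_g$}

The Cayley trick allows arbitrary positive weights
$\lambda=(\lambda_1,\dots,\lambda_g)$. The corresponding projection is
$\pi_\lambda(x)=\sum_i\lambda_ix_i$, and $\pi$ is the case of equal weights.
Observation~\ref{obs:basic}(a) holds for $\pi_\lambda$ with the same proof. For
$g=1$ we always get the faces of a simplex, so let $g\ge2$.

\begin{theorem}\label{thm:kg}
  For $g\ge2$, the family $\pi_\lambda\Hom(K_g,H)$ is a non-empty polytopal
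  complex if and only if
  \[
    \begin{cases}
      g\le\omega(H)\le g+1 & \text{when all $\lambda_i$ are equal,}\\
      \omega(H)=g & \text{otherwise.}
    \end{cases}
  \]
\end{theorem}

\begin{proof}
  The family is non-empty exactly when $\omega(H)\ge g$. Suppose that $z$ lies
  in the relative interiors of $\pi_\lambda(\sigma)$ and $\pi_\lambda(\tau)$.
  Then $(\sigma_i)$ and $(\tau_j)$ are two partitions of the support of~$z$. The
  $g\times g$ matrix with entries
  \[
    a_{ij}=\sum_{w\in\sigma_i\cap\tau_j}z_w
  \]
  has row sums $\lambda_i$ and column sums~$\lambda_j$. Choose one vertex from
  each non-empty $\sigma_i\cap\tau_j$. Any two chosen vertices lie in different
  parts of $\sigma$ or of~$\tau$, so they are adjacent. Hence the number $\nu$
  of non-zero entries satisfies $g\le\nu\le\omega(H)$.

  If $\nu=g$, then $\tau$ arises from $\sigma$ by a permutation that preserves
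  the weights, and $\pi_\lambda(\sigma)=\pi_\lambda(\tau)$. If $\nu>g$, some row
  has two non-zero entries. For equal weights, each of their two columns then
  contains a further non-zero entry, so $\nu\ge g+2$. This proves that the
  stated conditions are sufficient.

  For necessity, let the weights be equal and let
  $\{a,b,c,d,v_3,\dots,v_g\}$ be a clique. Then the cells
  $(ab,cd,v_3,\dots,v_g)$ and $(ac,bd,v_3,\dots,v_g)$ form a clash. If instead
  $\lambda_1<\lambda_2$, say, and $\{a,b,c,v_3,\dots,v_g\}$ is a clique, then
  $(a,bc,v_3,\dots,v_g)$ and $(b,ac,v_3,\dots,v_g)$ project to non-parallel
  segments that cross at their interior point
  $\lambda_1(e_a+e_b)+(\lambda_2-\lambda_1)e_c+\sum_{i\ge3}\lambda_ie_{v_i}$.
\end{proof}

\begin{example}
  The hexagon $\Hom(K_2,K_3)$ projects two-to-one onto the boundary of a
  triangle. This is a polytopal complex although $\omega(K_3)>2$, so the
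  ``only if'' part of \cite[Theorem~3.6]{Pf} fails. Its proof presupposes an
  affine dependence between two different $g$-partitions of one vertex set, and
  a $(g+1)$-clique does not supply one.
\end{example}

\section{Dissection complexes}

Let $k\ge3$ and $m\ge2$. The vertices of the graph $I(k,m)$ are the diagonals
of a convex $(m(k-2)+2)$-gon that occur in a dissection into $k$-gons, and two
of them are adjacent if they do not cross. The maximal cliques are the
dissections, and each has $m-1$ elements. Therefore
\[
  \DD(k,m)=\pi\Hom\big(K_{m-1},I(k,m)\big)
\]
is a polytopal complex. By Theorem~\ref{thm:main}(ii), it is the quotient of
$\Hom(K_{m-1},I(k,m))$ by the free action of~$S_{m-1}$.

Let $F_n$ be the space of ordered $n$-tuples of distinct points in~$\RR^2$. We
use two classical facts. The quotient $F_n/S_n$ is a $K(B_n,1)$ for the braid
group $B_n$~\cite{FN}, and for $n\ge1$ the highest non-zero homology group of
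$F_n$ lies in degree $n-1$~\cite{Ar}. A map is \emph{$c$-connected} if it is
bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$, for all base points.
For $c<0$ this is no condition, and for $c=\infty$ it means a weak equivalence.

\begin{theorem}\label{thm:braid}
  There is an $S_{m-1}$-equivariant map
  $\Phi:\Hom(K_{m-1},I(k,m))\to F_{m-1}$ with the following properties.
  \begin{compactenum}[\upshape(a)]
  \item $\Phi$ is $(k-2)$-connected.
  \item If $m\le k$, then $\Phi$ is a homotopy equivalence.
  \item If $m>k$, then $\Phi$ is not $(k-1)$-connected.
  \end{compactenum}
  The same statements hold for the induced map $\DD(k,m)\to F_{m-1}/S_{m-1}$.
\end{theorem}

Since the target is aspherical, we obtain the following.

\begin{corollary}\label{cor:braid}
  If $m\le k$, then $\DD(k,m)$ is a $K(B_{m-1},1)$. If $m>k\ge4$, then
  $\pi_1\DD(k,m)\cong B_{m-1}$, the groups $\pi_i\DD(k,m)$ vanish for
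  $1<i<k-2$, and $\pi_{k-2}\DD(k,m)\ne0$.\hfill$\Box$
\end{corollary}

\begin{remark}
  For $k,m\ge4$ the group $\pi_1\DD(k,m)$ is not free, so $\DD(k,m)$ is not
  homotopy equivalent to a wedge of spheres. The case $k=3$ is different: here
  $\DD(3,m)$ is the union of the cubical faces of the associahedron, and its
  first homology group has rank $\binom{m+1}{4}$ by~\cite{BSW}.

  Table~1 of~\cite{Pf} lists homology groups of a simplicial companion of
  $\DD(k,m)$, which is asserted there to be homotopy equivalent to $\DD(k,m)$.
  These values do not carry over. The table has $H_1=0$ for $m=4$, whereas
  $\DD(3,4)$ is a $2$-sphere with six open pentagons removed, and
  $H_1(\DD(4,4))=\ZZ$ by Corollary~\ref{cor:braid}.
\end{remark}

\subsection{From diagonals to points in the plane}

Fix $p=k-2$, put $n=m-1$, and number the vertices of the polygon
$0,1,\dots,(n+1)p+1$. The vertices of $I(k,m)$ then become the intervals
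$[a,b]$ of lengths $p+1,2p+1,\dots,np+1$, which we call \emph{arcs}. Two
distinct arcs are \emph{compatible} if they are nested or have disjoint
interiors, and otherwise they \emph{cross}. An \emph{ear} is an arc
$[a,a+p+1]$, and its \emph{position} is $a\in\{0,\dots,np\}$. An arc that is
compatible with an ear has no endpoint in the interior of that ear. An
inclusion-minimal arc of a dissection cuts off one $k$-gon, and so is an ear.

Write $X_n=\Hom(K_n,I(k,n+1))$, and let $X_0$ and $F_0$ be points. A cell of
$X_n$ is a list $(C_1,\dots,C_n)$ of non-empty sets of arcs in which arcs from
different sets are compatible. Any two arcs in the same set cross, because no
$n+1$ arcs are pairwise compatible. We say that $C_i$ \emph{covers} $C_j$,
where $i\ne j$, if an arc of $C_i$ contains an arc of~$C_j$.

Choose any real numbers $\theta_0<\theta_1<\cdots$, one for each vertex of the
polygon. Send the arc $[a,b]$ to the point
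$\big(\frac12(\theta_a+\theta_b),\,\theta_b-\theta_a\big)$, and extend affinely
over each simplex~$\Delta_{C_i}$. This assigns to each $x\in X_n$ a tuple
\[
  \Phi(x)=(q_1,\dots,q_n),\qquad q_i=(\xi_i,\eta_i)\in\RR^2 .
\]

\begin{lemma}\label{lem:phi}
  Let $x$ lie in the relative interior of the cell $(C_1,\dots,C_n)$.
  \begin{compactenum}[\upshape(a)]
  \item Some $C_j$ consists of ears.
  \item If $i\ne j$ and $\xi_i=\xi_j$, then after possibly exchanging $i$ and
    $j$, the set $C_i$ covers $C_j$ and $\eta_i>\eta_j$.
  \end{compactenum}
\end{lemma}

\begin{proof}
  Suppose that $c\in C_i$ contains $d\in C_j$. Any other arc of $C_j$
  crosses~$d$, so it overlaps $c$ without containing it, and hence lies
  inside~$c$. Thus $c$ strictly contains all arcs of $C_j$. In particular $C_j$
  does not cover~$C_i$, for then one of its arcs would contain~$c$.

  (a) Choose $j$ so that the longest arc of $C_j$ is as short as possible. Then
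  $C_j$ covers no other set. Each of its arcs is therefore inclusion-minimal in
  some dissection.

  (b) The interiors of the arcs in one set have an interval as their union. If
  neither set covers the other, these two intervals are disjoint and
  $\xi_i\ne\xi_j$. So let $C_i$ cover~$C_j$. Each arc of $C_i$ contains all arcs
  of $C_j$, or lies to the left of all of them, or lies to the right of all of
  them. The last two cases cannot both occur, since the arcs of $C_i$ overlap.
  By symmetry, assume that none lies to the left. Then each right endpoint in
  $C_i$ is at least as large as each right endpoint in~$C_j$, and averaging
  gives $\xi_i+\frac12\eta_i\ge\xi_j+\frac12\eta_j$. Equality would force all
  these endpoints to coincide. The two sets would then be single arcs, one
  strictly inside the other, and $\xi_i<\xi_j$. So the inequality is strict,
  and $\eta_i>\eta_j$.
\end{proof}

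Hence $\Phi$ is an equivariant map $X_n\to F_n$. Moreover, if $C_j$ consists of
ears, then no $q_i$ lies vertically below~$q_j$.

\subsection{Removing ears}

We need a standard gluing principle. Let $E$ be a finite polytopal complex, and
let subspaces $Y_e\subset Y$ be given for its cells, with $Y_e\subset Y_{e'}$
whenever $e'$ is a face of~$e$. We denote by $E\ltimes Y_\bullet$ the space
glued from the products $e\times Y_e$. All our spaces have the homotopy type of
CW complexes.

\begin{lemma}\label{lem:glue}
  Suppose that $\phi:Y\to Y'$ restricts to a $(c-\dim e)$-connected map
  $Y_e\to Y'_e$ for each cell~$e$. Then the induced map
  $E\ltimes Y_\bullet\to E\ltimes Y'_\bullet$ is $c$-connected.
\end{lemma}

\begin{proof}
  Add the cells of $E$ in order of increasing dimension. Suppose that the map
  $A\to A'$ constructed so far is $c$-connected. Factor the next one as
  \[
    A\cup_{\partial e\times Y_e}(e\times Y_e)\ \longrightarrow\
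    A'\cup_{\partial e\times Y_e}(e\times Y_e)\ \longrightarrow\
    A'\cup_{\partial e\times Y'_e}(e\times Y'_e).
  \]
  Up to homotopy, $A'$ arises from $A$ by attaching cells of dimension greater
  than~$c$, and $Y'_e$ from $Y_e$ by attaching cells of dimension greater than
  $c-\dim e$. So each of the two maps only attaches cells of dimension greater
  than~$c$.
\end{proof}

We also use the following fact. Let a space be covered by $n$ open sets, or by
$n$ subcomplexes. If $E$ is the simplex on $[n]$ and $Y_J$ is the intersection
of the sets indexed by~$J$, then the projection from $E\ltimes Y_\bullet$ to
the space is a homotopy equivalence \cite[Section~4.G]{Ha}.

To make an induction work, we forbid some vertices of the polygon. For a set
$Z$ of vertices, let $X_n(Z)$ be the subcomplex of cells in which no arc has an
endpoint in~$Z$.

\begin{proposition}\label{prop:ears}
  For every choice of the $\theta_v$, the map $\Phi:X_n(Z)\to F_n$ is
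  $(p-|Z|)$-connected. It is a weak equivalence if $n+|Z|\le p+1$.
\end{proposition}

\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$. We may
  assume that $c=p-|Z|$ is non-negative. Call a position \emph{free} if its ear
  has no endpoint in~$Z$. The ears at $|Z|+1\le p+1$ consecutive positions have
  pairwise distinct endpoints, so one of these positions is free.

  For $n=1$, the complex $X_1(Z)$ is therefore a non-empty simplex, and we are
  done. For $n\ge2$ and $c=0$, we only have to show that $X_n(Z)$ is non-empty.
  For this, cut off an ear at a free position and apply the induction
  hypothesis to the remaining polygon. From now on let $n\ge2$ and $c\ge1$, so
  that successive free positions differ by at most $|Z|+1\le p$.

  \smallskip
  \emph{Step 1: two covers.} For non-empty $J\subset[n]$, let
  $X^J\subset X_n(Z)$ consist of the cells in which $C_j$ is a set of ears for
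  each $j\in J$. Let $F^J\subset F_n$ be the open set of configurations with no
  point vertically below any $q_j$, $j\in J$. The sets $F^{\{j\}}$ cover~$F_n$.
  By Lemma~\ref{lem:phi}, the subcomplexes $X^{\{j\}}$ cover $X_n(Z)$ and
  $\Phi(X^J)\subset F^J$. Put $r=|J|$. By Lemma~\ref{lem:glue}, it suffices to
  show that $X^J\to F^J$ is $(c-r+1)$-connected, and a weak equivalence if
  $n\le c+1$. In both cases we may assume that $r\le c+1$.

  Both $X^J$ and $F^J$ are disjoint unions of pieces $X^{J,\prec}$ and
  $F^{J,\prec}$, according to the left-to-right order $\prec$ of the labels
  in~$J$, and $\Phi$ respects these pieces. Forgetting the points $q_j$,
  $j\in J$, is a homotopy equivalence $F^{J,\prec}\to F_{n-r}$. Indeed, we can
  push these points straight down until they are at least one unit lower than
  all the others, and there they range over a convex set. It remains to study
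  the composite $X^{J,\prec}\to F_{n-r}$.

  \smallskip
  \emph{Step 2: a collapse.} For $j\in J$, regard $C_j$ as a set of free
  positions, with minimum $a$ and maximum $a'\le a+p$. The arcs in the other
  sets have no endpoint strictly between $a$ and $a'+p+1$. So if the next free
  position $b$ after $a$ satisfies $b<a'$, we may add $b$ to $C_j$ or remove it
  from $C_j$ at will. Pair off cells in this way, one label $j$ at a time, in
  order of decreasing $a'-a$ and then of decreasing dimension. This collapses
  $X^{J,\prec}$ to the subcomplex $X'$ in which each $C_j$, $j\in J$, is a
  vertex or an edge of the path formed by the free positions.

  Let $E$ be the cubical complex of all lists $e=(C_j)_{j\in J}$ of such
  vertices and edges with $\max C_j+p+1\le\min C_{j'}$ for $j\prec j'$. Then
  $X'=E\ltimes Y_\bullet$, where $Y_e$ is the complex of all lists
  $(C_i)_{i\notin J}$ that complete $e$ to a cell of $X_n(Z)$.

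  The complex $E$ is non-empty. Indeed, for some $s\in\{0,\dots,|Z|\}$ no
  element of $Z$ is congruent to $s$ modulo $p+1$. The $r$ ears at the positions
  $s,\,s+(p+1),\dots,s+(r-1)(p+1)$ then avoid~$Z$. They fit into the polygon,
  because $s+r\le p+1$ and $r\le n$. Moreover, $E$ is contractible: slide the
  first ear along the path as far left as possible, then the second, and so on.

  \smallskip
  \emph{Step 3: the fibers.} Fix a cell $e$ of $E$, and put $a_j=\min C_j$ and
  $a_j'=\max C_j$. Cut off the $r$ ears at the positions $a_j$, deleting the $p$
  interior vertices of each. The arcs compatible with these ears are exactly
  the arcs of the remaining polygon. If $a'_j>a_j$, such an arc is also
  compatible with the ear at $a'_j$ if and only if it has no endpoint among the
  vertices
  \[
    b+p+1,\qquad a_j\le b<a'_j .
  \]
  Hence $Y_e=X_{n-r}(Z_e)$, where $Z_e$ consists of these vertices and the
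  undeleted elements of~$Z$. A position $b$ with $a_j<b<a'_j$ is not free. So
  either $b+p+1$ already lies in~$Z$, or $b$ is an element of $Z$ that has been
  deleted. Each edge factor of $e$ thus increases the number of forbidden
  vertices by at most one, and
  \[
    |Z_e|\le|Z|+\dim e .
  \]
  On $Y_e$, the points $q_i$ with $i\notin J$ are given by the map $\Phi$ of the
  remaining polygon, whose vertices keep their numbers~$\theta_v$. By induction,
  $Y_e\to F_{n-r}$ is $(c-\dim e)$-connected. If $n+|Z|\le p+1$, it is a weak
  equivalence, because $\dim e\le r$ gives $(n-r)+|Z_e|\le p+1$.

  By Lemma~\ref{lem:glue}, the map $X'\to E\times F_{n-r}$ is $c$-connected,
  and it is a weak equivalence if $n+|Z|\le p+1$. Since $E$ is contractible and
  $c\ge c-r+1$, this is what Step~1 requires.
\end{proof}

For the sharpness statement we need one more fact.

\begin{lemma}\label{lem:excess}
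  Let a dissection be a vertex of a cell of $X_n$, and let $Q$ be one of its
  $k$-gons. Suppose that the sides of $Q$ are arcs $c_1,\dots,c_k$, with
  $c_i\in C_i$. Then $\sum_{i=1}^k(|C_i|-1)\le p$.
\end{lemma}

\begin{proof}
  An arc $d\in C_i\setminus\{c_i\}$ joins opposite vertices of the
  $(2k-2)$-gon formed by the two $k$-gons next to~$c_i$. Exactly one of its
  endpoints, say $v$, is a vertex of~$Q$. This vertex is not on $c_i$, and it
  determines~$d$. Replace $d$ by the chord from the midpoint of $c_i$ to~$v$.
  Chords at the same side share an endpoint, and chords at different sides do
  not cross because their arcs do not. So we obtain $t=\sum_i(|C_i|-1)$
  non-crossing diagonals of the $2k$-gon whose corners are the vertices and the
  side midpoints of~$Q$. Each joins a vertex to a midpoint, so all $t+1$ regions
  have an even number of sides, and hence at least four. Thus
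  $2k+2t\ge4(t+1)$, which means $t\le k-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:braid}}

Take $\theta_v=v$. Parts (a) and (b) are the case $Z=\emptyset$ of
Proposition~\ref{prop:ears}. For~(c), let $n\ge p+2$. We show that $\Phi$ is
not injective on~$H_p$, so that it cannot be $(p+1)$-connected.

We start in the smaller complex $X_{p+1}$, whose polygon has the vertices
$0,\dots,L$ with $L=(p+1)^2$. By~(b), it carries a cellular $p$-cycle $\gamma$
with $\Phi_*[\gamma]\ne0$ in $H_p(F_{p+1})$. We use the two covers from Step~1
above, with $Z=\emptyset$. Since $p+1$ compatible ears have to tile $[0,L]$,
the complex $X^{[p+1]}$ consists of the labelings of this single dissection.

We claim that some $p$-cell $\sigma_0$ in the support of $\gamma$ has a vertex
in~$X^{[p+1]}$. Otherwise, the restriction of $\Phi$ to the closed support
factors up to homotopy through $\partial\Delta_{[p+1]}\ltimes F^\bullet$. For a
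proper subset $J$ of size $r$, the components of $F^J$ are homotopy equivalent
to $F_{p+1-r}$. Attaching $\Delta_J\times F^J$ therefore creates homology only
in degrees at most $(r-1)+(p-r)=p-1$. This would force $\Phi_*[\gamma]=0$.

Now define two embeddings $\iota_0,\iota_1:X_{p+1}\to X_n$. The embedding
$\iota_s$ shifts all arcs by~$s$, and adds the singletons
\[
  C_{p+2}=\{[s,s+L]\}\qquad\text{and}\qquad
  C_j=\{[0,jp+1]\}\quad\text{for }p+2<j\le n .
\]
The maps $\Phi\iota_0$ and $\Phi\iota_1$ are homotopic: slide the first $p+2$
points one unit to the right, below all the others. So the cycles
$\iota_0\gamma$ and $\iota_1\gamma$ have the same image in $H_p(F_n)$.

To see that they are not homologous, let $Y$ be the image of $X_n$ under the
cellular map that keeps only $(C_1,\dots,C_{p+2})$. Consider the $p$-cell
$\tau_0=(\sigma_0,\{[0,L]\})$ of~$Y$. One of its vertices consists of the $k$
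sides of the $k$-gon with vertices $0,\,p+1,\,2(p+1),\dots,L$. By
Lemma~\ref{lem:excess}, $\tau_0$ is a maximal cell of~$Y$, so its coefficient
in every boundary is zero. But its coefficient is non-zero in the image of
$\iota_0\gamma$, and zero in the image of $\iota_1\gamma$. This proves~(c).

Finally, $X_n$ is connected by~(a), and $S_n$ acts freely on both $X_n$
and~$F_n$. The exact homotopy sequences of the two coverings show that $\Phi$
and the induced map $\DD(k,m)\to F_n/S_n$ have the same connectivity.
\hfill$\qed$

\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnol'd, \emph{The cohomology ring of the colored braid
  group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem{BK} E.~Babson and D.~N. Kozlov, \emph{Complexes of graph
  homomorphisms}, Israel J. Math. \textbf{152} (2006), 285--312.

\bibitem{BSW} H.~Barcelo, C.~Severs and J.~A. White, \emph{The discrete
  fundamental group of the associahedron, and the exchange module},
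  arXiv:1012.2810.

\bibitem{BN} A.~Burnham-Schmidt and I.~Nekrasov, \emph{Measures on classes of
  graphs I: Henson graphs and their complements}, arXiv:2612.11673.

\bibitem{Do} A.~Dochtermann, \emph{The universality of Hom complexes of
  graphs}, Combinatorica \textbf{29} (2009), 433--448.

\bibitem{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math.
  Scand. \textbf{10} (1962), 111--118.

\bibitem{Ha} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press,
  2002.

\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il, \emph{On the complexity of
  $H$-coloring}, J. Combin. Theory Ser.~B \textbf{48} (1990), 92--110.

\bibitem{HRS} B.~Huber, J.~Rambau and F.~Santos, \emph{The Cayley trick,
  lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings},
  J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem{Ka} R.~M. Kaufmann, \emph{On several varieties of cacti and their
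  relations}, Algebr. Geom. Topol. \textbf{5} (2005), 237--300.

\bibitem{MS} J.~E. McClure and J.~H. Smith, \emph{A solution of Deligne's
  Hochschild cohomology conjecture}, Contemp. Math. \textbf{293} (2002),
  153--193.

\bibitem{Pf} J.~Pfeifle, \emph{Dissections, Hom-complexes and the Cayley
  trick}, J. Combin. Theory Ser.~A \textbf{114} (2007), 483--504;
  arXiv:math/0512529.

\bibitem{Po} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int.
  Math. Res. Not. (2009), no.~6, 1026--1106.

\bibitem{Sch} A.~Schrijver, \emph{Theory of Linear and Integer Programming},
  Wiley, 1986.

\bibitem{Th} W.~P. Thurston, H.~Baik, Y.~Gao, J.~H. Hubbard, K.~A. Lindsey,
  L.~Tan and D.~P. Thurston, \emph{Degree-$d$-invariant laminations}, in:
  What's Next?, Ann. of Math. Stud. \textbf{205}, Princeton University Press,
  2020.

\end{thebibliography}

\end{document}
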